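\documentclass[12pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\id{1\!\!1}
\newcommand\cro[1]{\langle #1\rangle}
\newcommand\wh{\widehat}
\newcommand\F{{\mathcal F}}
\newcommand\G{{\mathcal G}}
\newcommand\ff{{\mathbb F}}
\renewcommand\P{{\mathbb P}}
\newcommand\E{{\mathbb E}}
\newcommand\lb{[\![}
\newcommand\rb{]\!]}

\begin{document}

\title[The hypothesis $(\mathcal H')$ for thin times]{A short proof of the hypothesis $(\mathcal H')$ and of the decomposition formula for thin times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The paper gives a short proof of the theorem of Aksamit, Choulli and Jeanblanc that local martingales remain semimartingales, with an explicit drift, when a filtration is progressively enlarged with a thin time. We observe that each term of the drift after the thin time is a drift \emph{before} an auxiliary random time with values in $\{0,\infty\}$. The whole formula then comes from one computation of expectations at stopping times of the reference filtration, followed by one localization. No earlier theorem on enlarged filtrations is used, nor is the duality between $H^1$ and $BMO$.
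\end{abstract}

\section{Introduction}

The paper concerns thin times, that is, random times $\tau$ whose finite values are always taken from a given sequence $(T_n)_{n\geq1}$ of stopping times of a reference filtration $\ff=(\F_t)_{t\geq0}$. An observer who knows $\ff$ and sees $\tau$ occur has the filtration $\ff^\tau$ defined by
\begin{equation}
\label{Ftau}
\F^\tau_t:=\bigcap_{u>t}\big(\F_u\vee\sigma(\tau\wedge u)\big).
\end{equation}
Aksamit, Choulli and Jeanblanc \cite[Theorem 3.2]{acj} proved that, for a thin time, every $\ff$-local martingale is an $\ff^\tau$-semimartingale, and they computed its drift. The drift consists of one term before $\tau$, and of one term after $\tau$ for each event $C_n=\{\tau=T_n<\infty\}$. Our aim is to simplify the proof of this result.

Two proofs are given in \cite{acj}. The first obtains the semimartingale property from Stricker's theorem and Jacod's theorem on initial enlargement with a countable partition (see \cite{meyer, jacod}). It then identifies the drift through Jeulin's description of $\ff^\tau$-predictable processes \cite[Lemma (4,4)]{j} and the duality between $H^1$ and $BMO$. The recent extension by Aksamit \cite{a} follows the same route. The second proof quotes the formula of Jeulin and Yor \cite{jy} before $\tau$ and Jacod's formula after $\tau$. It also needs a lemma which carries local martingales and stopping times from the initial enlargement to the progressive one, in the spirit of Kchia, Larsson and Protter \cite{klp}.

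Our starting point is that the two regimes need only one argument. Let $\rho_n$ be equal to $\infty$ on $C_n$ and to $0$ elsewhere. To stop at $\rho_n$ a process null at $0$ is to multiply it by $\id_{C_n}$, and the Az\'ema supermartingale of $\rho_n$ is the martingale $\P(C_n|\F_t)$. Hence the $n$-th term after $\tau$ is a term before $\rho_n$. Moreover, with $\rho_0:=\tau$ and $T_0:=\infty$,
\begin{equation}
\label{agree}
\tau\wedge\rho_n=T_n\wedge\rho_n\quad\textrm{for every } n\geq0.
\end{equation}
Thus, up to each $\rho_n$, the time $\tau$ agrees with an $\ff$-stopping time, and the martingale property in $\ff^\tau$ can be tested with $\ff$-stopping times alone.

In Section \ref{s:stop} we carry out this test for a general random time $\rho$. Lemma \ref{mean} is the classical computation behind the formula of Jeulin and Yor (see \cite{jy} and \cite[Chapitre IV]{j}), reduced to an equality of expectations, and we prove it in full. A different proof of that formula is due to Kardaras \cite{kardaras}. The localization by level times in Lemma \ref{mean} is also standard; for a finite partition it appears in Jeanblanc, Li and Song \cite[Section 2.1]{jls}. The kinship of the classical enlargement formulas is well known, and Yoeurp \cite{yoeurp} and Song \cite{song} explain it through Girsanov's theorem. Our contribution is the reduction of the theorem on thin times to this single computation by means of \eqref{agree}.

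In Section \ref{s:H} we state and prove the theorem. The semimartingale property is obtained together with the formula, and the initial enlargement plays no part in the argument. The textbook facts on which we rely are listed in Appendix \ref{app}.

\section{Thin times and martingales stopped at a random time}
\label{s:stop}

We work on a complete probability space $(\Omega,\G,\P)$ with a filtration $\ff$ satisfying the usual conditions. Null sets are ignored throughout, and martingales are c\`adl\`ag. We write $\int_0^t$ for $\int_{(0,t]}$ and set $1/0:=0$. Projections and predictable brackets are always taken in $\ff$.

A random time is a random variable $\rho$ with values in $[0,\infty]$. The processes \emph{associated with} $\rho$ are the supermartingale $Z_t:=\P(\rho>t|\F_t)$, the dual optional projection $A^o$ of $\id_{\lb\rho,\infty\lb}$, and the locally bounded martingale
\[
m:=Z+A^o .
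\]

The following definition and notation come from \cite{acj}.

\begin{definition}
\label{thin}
A random time $\tau$ is thin if there are $\ff$-stopping times $(T_n)_{n\geq1}$ with disjoint graphs such that the events $C_0:=\{\tau=\infty\}$ and $C_n:=\{\tau=T_n<\infty\}$, $n\geq1$, form a partition of $\Omega$. We then put $T_0:=\infty$ and $z^n_t:=\P(C_n|\F_t)$.
\end{definition}

For a random time $\rho$ with associated processes $Z$ and $m$, and for an $\ff$-local martingale $Y$ with $Y_0=0$, we define
\begin{equation}
\label{M}
M(Y,\rho)_t:=Y_{t\wedge\rho}-\int_0^{t\wedge\rho}\frac{1}{Z_{s-}}\,d\cro{Y,m}_s .
\end{equation}
The next lemma contains the only computation of the paper. No enlarged filtration appears in it.

\begin{lemma}
\label{mean}
Let $\rho$ be a random time and $Y$ an $\ff$-local martingale with $Y_0=0$. Then:
\begin{enumerate}
\item[(a)] almost every path of $Z_-$ is bounded away from $0$ on $\rb0,\rho\rb$, so that $M:=M(Y,\rho)$ is well defined and c\`adl\`ag;
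\item[(b)] there are bounded $\ff$-stopping times $U_j\uparrow\infty$ such that $\sup_{t\leq U_j}|M_t|$ is integrable and $\E[M_S]=0$ for every $\ff$-stopping time $S\leq U_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The stopping times $S_k:=\inf\{t\geq0: Z_t<1/k\}$ increase with $k$, we have $Z_-\geq1/k$ on $\rb0,S_k\rb$, and
\[
\P(S_k<\rho)=\E\big[Z_{S_k}\id_{\{S_k<\infty\}}\big]\leq 1/k .
\]
Hence, almost surely, $S_k\geq\rho$ for all large $k$.

(b) Put $B:=\cro{Y,m}$. By (P3), we can choose bounded $\ff$-stopping times $U_j\uparrow\infty$ such that, for $U=U_j$, the process $m_{\cdot\wedge U}$ is bounded and the variables $\sup_{t\leq U}|Y_t|$ and $\int_0^U|dB_s|$ are integrable. The local martingale $Ym-B$ stopped at $U$ is then dominated by an integrable variable, so it is a martingale. Since $Z_-$ is the predictable projection of $\id_{\rb0,\rho\rb}$, (P1) gives
\[
\E\left[\int_0^{U\wedge\rho}\frac{|dB_s|}{Z_{s-}}\right]
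=\E\left[\int_0^{U}\id_{\{Z_{s-}>0\}}|dB_s|\right]<\infty .
\]
Therefore $\sup_{t\leq U}|M_t|$ is integrable.

Let $S$ be an $\ff$-stopping time with $S\leq U\wedge S_k$. Then
\begin{align*}
\E[Y_{S\wedge\rho}]
&=\E\left[Y_SZ_S+\int_{[0,S]}Y_s\,dA^o_s\right]
=\E\big[Y_S(Z_S+A^o_S)\big]\\
&=\E[B_S]
=\E\left[\int_0^{S\wedge\rho}\frac{dB_s}{Z_{s-}}\right].
\end{align*}
The first equality splits the expectation over $\{S<\rho\}$ and $\{\rho\leq S\}$ and uses the definitions of $Z$ and $A^o$. The second is (P1) for the constant process $Y_S$, whose optional projection is $Y_{\cdot\wedge S}$, and the increasing process $A^o_{\cdot\wedge S}$, which is bounded because $A^o\leq m$. The third is optional stopping for $Ym-B$. The fourth is (P1) as in the previous display, since $Z_->0$ on $\rb0,S\rb$. Thus $\E[M_S]=0$.

Finally, let $S\leq U$ be any $\ff$-stopping time. As $M$ is constant from $\rho$ on, the proof of (a) shows that almost surely $M_{S\wedge S_k}=M_S$ for large $k$. Dominated convergence yields $\E[M_S]=0$.
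\end{proof}

We now pass to $\ff^\tau$. In the next lemma $\tau$ is arbitrary, and $\rho$ need not be an $\ff^\tau$-stopping time.

\begin{lemma}
\label{transfer}
Let $\tau$ and $\rho$ be random times such that $\tau\wedge\rho=T\wedge\rho$ for some $\ff$-stopping time $T$, and let $Y$ be an $\ff$-local martingale with $Y_0=0$. If $M(Y,\rho)$ is $\ff^\tau$-adapted, then it is an $\ff^\tau$-local martingale.
\end{lemma}

\begin{proof}
Let $N$ be the process $M(Y,\rho)$ stopped at one of the times $U_j$ of Lemma \ref{mean}. Take $s<u<t$ and $\Gamma\in\F^\tau_s$, so that $\Gamma\in\F_u\vee\sigma(\tau\wedge u)$. On $\{\rho>u\}$, the variable $\tau\wedge u$ equals the $\F_u$-measurable variable $T\wedge u$. Hence there is $F\in\F_u$ with
\begin{equation}
\label{trace}
\Gamma\cap\{\rho>u\}=F\cap\{\rho>u\}.
\end{equation}
On $\{\rho\leq u\}$ we have $N_t=N_u$. So, applying Lemma \ref{mean} (b) to $u\wedge U_j$ and to $S\wedge U_j$, where $S$ is the $\ff$-stopping time $t\id_F+u\id_{F^c}$, we get
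\[
\E\big[\id_\Gamma(N_t-N_u)\big]=\E\big[\id_F(N_t-N_u)\big]=\E[N_S]-\E[N_u]=0 .
\]
Letting $u\downarrow s$, we conclude by dominated convergence that $N$ is an $\ff^\tau$-martingale.
\end{proof}

\section{The hypothesis $(\mathcal H')$ for thin times}
\label{s:H}

The hypothesis $(\mathcal H')$ for $(\ff,\ff^\tau)$ is the statement that every $\ff$-semimartingale is an $\ff^\tau$-semimartingale. For a thin time, we denote by $\ff^{\,\mathcal C}$ the filtration given by $\F^{\mathcal C}_t:=\bigcap_{u>t}\big(\F_u\vee\sigma(C_n,n\geq0)\big)$. We can now prove \cite[Theorem 3.2]{acj}.

\begin{theorem}[Aksamit, Choulli and Jeanblanc]
\label{main}
Let $\tau$ be a thin time with associated processes $Z$ and $m$. Then $\ff\subset\ff^\tau\subset\ff^{\,\mathcal C}$, and $(\ff,\ff^\tau)$ satisfies the hypothesis $(\mathcal H')$. If $Y$ is an $\ff$-local martingale and $G$ is a bounded $\ff^\tau$-predictable process, then the stochastic integral $X:=G\cdot Y$ is a well-defined $\ff^\tau$-semimartingale, and its canonical decomposition is
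\begin{equation}
\label{formula}
X_t=\wh X_t+\int_0^{t\wedge\tau}\frac{G_s}{Z_{s-}}\,d\cro{Y,m}_s
+\sum_{n=1}^\infty\id_{C_n}\int_0^t\id_{\{s>T_n\}}\frac{G_s}{z^n_{s-}}\,d\cro{Y,z^n}_s ,
\end{equation}
with $\wh X$ an $\ff^\tau$-local martingale.
\end{theorem}

\begin{proof}
The inclusions follow from \eqref{Ftau} and $\tau\wedge u=\sum_{n\geq0}\id_{C_n}(T_n\wedge u)$. For the rest we may assume $Y_0=0$.

Let $\rho_0:=\tau$ and, for $n\geq1$, let $\rho_n:=\infty$ on $C_n$ and $\rho_n:=0$ elsewhere. These times satisfy \eqref{agree}. For $n\geq1$, the process $\id_{\lb\rho_n,\infty\lb}$ is constant in time and equal to $1-\id_{C_n}$. The supermartingale, the dual optional projection and the martingale associated with $\rho_n$ are therefore $z^n$, $1-z^n_0$ and $z^n+1-z^n_0$. Put $M^0:=M(Y,\rho_0)$ and $M^n:=M(Y-Y_{\cdot\wedge T_n},\rho_n)$ for $n\geq1$. By \eqref{M},
\begin{align*}
M^0_t&=Y_{t\wedge\tau}-D^0_t,
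& D^0_t&:=\int_0^{t\wedge\tau}\frac{d\cro{Y,m}_s}{Z_{s-}},\\
M^n_t&=\id_{C_n}(Y_t-Y_{t\wedge T_n})-D^n_t,
& D^n_t&:=\id_{C_n}\int_0^t\id_{\{s>T_n\}}\frac{d\cro{Y,z^n}_s}{z^n_{s-}} .
\end{align*}
Since $\tau$ and $T_n$ are $\ff^\tau$-stopping times, the left-continuous processes $\id_{\{t\leq\tau\}}$ and $\id_{C_n}\id_{\{T_n<t\}}=\id_{\{\tau=T_n<t\}}$ are $\ff^\tau$-predictable. It follows that each $D^n$, which has finite variation by Lemma \ref{mean} (a), is $\ff^\tau$-predictable, and that each $M^n$ is $\ff^\tau$-adapted. By \eqref{agree} and Lemma \ref{transfer}, every $M^n$, $n\geq0$, is an $\ff^\tau$-local martingale.

It remains to add these up. On each path, $M^n$ and $D^n$ vanish for all but at most one $n\geq1$. Hence $D:=\sum_{n\geq0}D^n$ is an $\ff^\tau$-predictable process of finite variation, and
\[
\wh Y:=\sum_{n\geq0}M^n=Y-D .
\]
Let $R_k:=\tau$ on $\bigcup_{n>k}C_n$ and $R_k:=\infty$ elsewhere. These times increase to $\infty$, and they are $\ff^\tau$-stopping times because $\{R_k\leq t\}=\bigcup_{n>k}\{\tau=T_n\leq t\}$. Moreover,
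\[
\wh Y_{\cdot\wedge R_k}=M^0+M^1+\dots+M^k ,
\]
since both sides equal $M^0$ on $\bigcup_{n>k}C_n$ and equal $\wh Y$ elsewhere. So $\wh Y$ is locally an $\ff^\tau$-local martingale, and hence is one.

We have shown that every $\ff$-local martingale $Y=\wh Y+D$ is a special $\ff^\tau$-semimartingale, which gives $(\mathcal H')$. In particular $G\cdot Y$ exists and equals $G\cdot\wh Y+G\cdot D$. As $G$ is bounded and predictable, $\wh X:=G\cdot\wh Y$ is an $\ff^\tau$-local martingale and $G\cdot D$ is $\ff^\tau$-predictable with finite variation. This is \eqref{formula}.
\end{proof}

\begin{remark}
(a) The fact that the $C_n$ cover $\Omega$ was used in the decomposition only to identify $\sum_nM^n$. Let $\tau$ be any random time, let $(T_n)_{n\geq1}$ be $\ff$-stopping times with disjoint graphs, and let $C_n:=\{\tau=T_n<\infty\}$. Put $\theta:=\infty$ on $\bigcup_{n\geq1}C_n$ and $\theta:=\tau$ elsewhere. Then $\sum_nM^n=Y_{\cdot\wedge\theta}-D$, and the same proof gives \eqref{formula} for $X=G\cdot Y_{\cdot\wedge\theta}$.

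(b) The proof also covers the setting of \cite{a}, where a mark $\xi$ with values in the positive integers is revealed at $\tau$. One enumerates the events $C_n\cap\{\xi=l\}$ and uses them in place of the $C_n$. The additional generators $\xi\id_{\{\tau\leq r\}}$, $r\leq u$, vanish on $\{\tau>u\}$ and equal $l\id_{\{T_n\leq r\}}$ on $C_n\cap\{\xi=l\}$, so \eqref{trace} still holds.
\end{remark}

\appendix

\section{Facts on projections and brackets}
\label{app}

Besides optional stopping and the basic properties of local martingales and of stochastic integrals of bounded processes \cite[Chapter I]{js}, we have used the following facts. All of them concern the filtration $\ff$ only. We denote by ${}^oH$ and ${}^pH$ the optional and predictable projections of a process $H$.

\medskip
\noindent(P1) \cite[VI.57]{dm}. Let $H\geq0$ be a measurable process and $V$ an adapted increasing process. Then
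\[
\E\left[\int_{[0,\infty)}H_s\,dV_s\right]=\E\left[\int_{[0,\infty)}{}^oH_s\,dV_s\right].
\]
If $V$ is predictable, the same holds with ${}^pH$ in place of ${}^oH$. By linearity, these identities extend to signed $H$ and to $V$ of finite variation when $\E[\int_{[0,\infty)}|H_s|\,|dV_s|]<\infty$.

\medskip
\noindent(P2) \cite[VI.73]{dm} and \cite[Chapitre IV, section 1]{j}. For a random time $\rho$, the process $A^o$ is by definition the adapted increasing process, with a possible jump at $0$, such that
\[
\E\big[H_\rho\id_{\{\rho<\infty\}}\big]=\E\left[\int_{[0,\infty)}H_s\,dA^o_s\right]
\]
for every optional $H\geq0$. The c\`adl\`ag process $Z$ is the optional projection of $\id_{\lb0,\rho\lb}$, and $Z_-$ is the predictable projection of $\id_{\rb0,\rho\rb}$ on $\rb0,\infty\lb$. The process $m=Z+A^o$ is a martingale with $m_0=1$ and $|\Delta m|\leq1$, and so it is locally bounded.

\medskip
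\noindent(P3) \cite[Section I.4 and Lemma III.3.14]{js}. If $Y$ is a local martingale with $Y_0=0$, then $\sup_{s\leq\cdot}|Y_s|$ is locally integrable. If, in addition, $m$ is a locally bounded martingale, then $[Y,m]$ has locally integrable variation. Its compensator $\cro{Y,m}$ is predictable, null at $0$ and of locally integrable variation, and $Ym-\cro{Y,m}$ is a local martingale. For every stopping time $T$, we have $\cro{Y_{\cdot\wedge T},m}=\cro{Y,m}_{\cdot\wedge T}$.

\end{document}
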